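\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eT}{e_1^{\sf T}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:}~~{\em #2}\par\noindent}

\begin{document}

\title{A Short Proof of the Unfolding of Simultaneous Border-Collision
and Period-Doubling Bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simpson and Meiss unfolded the codimension-two point at which a fixed point of a
piecewise-smooth, continuous map meets a switching manifold with a multiplier $-1$.
We give a short proof of their $N$-dimensional theorem, and of their classification
in one dimension, under the original hypotheses.
The period-two points of the critical half-map lie on the graph of a single function.
Its critical value is the period-doubling locus and its value at zero is the
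border-collision locus of the two-cycle, so the tangency of these loci follows from
Taylor's theorem.
No normal form and no second-order expansion in the parameters is needed.
We also correct a misplaced sign in the original statement.
\end{abstract}

{\bf
When a map with a switch undergoes period-doubling close to the switching threshold,
the new two-cycle has little room to grow before it reaches the threshold.
What happens then is known: the cycle may survive, disappear, or give way to chaos.
Here we derive this picture from an elementary observation.
Two points exchanged by a map of the line span a chord of slope $-1$ on its graph.
Solving this slope condition for a parameter locates both bifurcation curves,
and examining chords of the second iterate rules out longer periods outside the
chaotic region.
}

\section{Introduction}
\label{sec:intro}

Models of switched circuits and of mechanical systems with friction often lead to maps
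that are continuous but only piecewise smooth \cite{DiBu08}.
The smooth pieces meet along {\em switching manifolds},
and a {\em border-collision bifurcation} may occur when a fixed point reaches one of them.
Near such a point the map consists of two smooth half-maps.
With two parameters available, one of the half-maps can be non-hyperbolic at the collision,
with a multiplier $1$, a multiplier $-1$, or a complex pair on the unit circle
\cite{CoDe10,SiMe12}.
This paper concerns the multiplier $-1$.

That case was unfolded by Simpson and Meiss \cite{SiMe09}.
Their main theorem says that a period-doubling curve leaves the codimension-two point,
that the doubled orbit meets the switching manifold along a second curve tangent to the first,
and that a two-cycle straddling the manifold exists on a specified side of the second curve.
It rests on a one-dimensional theorem, which also determines where longer periods and chaos occur.

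We know of two earlier arguments.
In \cite{SiMe09} each curve is computed to second order in terms of ten Taylor coefficients,
the results are subtracted, and the standard period-doubling theorem is invoked.
Longer periods are excluded in five cases, two of which use the contraction mapping theorem.
Colombo and Dercole \cite{CoDe10} obtain the tangency for a wider class of nonsmooth systems
by changing variable and parameters to reach the flip normal form,
and carrying the boundary through these changes.
They treat only one side of the boundary, so neither the straddling cycle nor chaos is considered.
The geometric reason for the tangency, namely the square-root growth of the two-cycle,
is explained in \cite{CoDe10,SiMe12}.

We prove both theorems of \cite{SiMe09}.
For the critical half-map $g$ we divide $g^2(x)-x$ by $g(x)-x$
and solve the resulting equation for a parameter.
This is a variant of the textbook proof of the period-doubling theorem \cite{De89},
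in which the fixed point is moved to the origin and one divides by $x$.
The variant leaves the switching manifold where it is,
so one function yields both curves, their separation,
and the uniqueness, stability and admissibility of the doubled orbit.
Beyond calculus and linear algebra, the only result we import is the center manifold theorem,
which both earlier arguments also use.

The other ingredients have familiar origins.
Determinant formulas for two-cycles go back to Feigin, see \cite{DiFe99,Si14}.
Choosing adjacent points of a cycle that move in opposite directions
is a standard step in proofs of Sharkovsky's theorem \cite{BlGu80}.
For chaos we use essentially the trapping interval of \cite{SiMe09}
and the usual comparison with a skew tent map \cite{NuYo95},
but replace the estimate of return times by an adapted metric, a common device in hyperbolic dynamics.
The passage from one to $N$ dimensions follows the plan of \cite{SiMe09}.

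Notation is fixed in \S\ref{sec:setup}.
The one-dimensional theorem is stated in \S\ref{sec:one},
and the main theorem in \S\ref{sec:high}, where we also explain the corrected sign.
Conclusions are in \S\ref{sec:conc} and proofs are in the two appendices.

\section{The codimension-two point and setup}
\label{sec:setup}

For $x\in\mathbb{R}^N$ write $s=\eT x$, and let
\begin{equation}
f(x;\mu,\eta)=\begin{cases}
f^{(L)}(x;\mu,\eta), & s\le0,\\
f^{(R)}(x;\mu,\eta), & s\ge0.
\end{cases}
\label{eq:map}
\end{equation}
The half-maps are $C^k$, $k\ge3$, near $(x;\mu,\eta)=(0;0,0)$.
They agree on $s=0$ and fix $x=0$ whenever $\mu=0$.
A $C^k$ function that vanishes on $\mu=0$ is $\mu$ times a $C^{k-1}$ function, so
\begin{equation}
f^{(i)}(x;\mu,\eta)=\mu b(\mu,\eta)+A_i(\mu,\eta)x+O(|x|^2),\qquad i=L,R.
\label{eq:half}
\end{equation}
Since the half-maps agree on $s=0$, the matrices $A_L$ and $A_R$ differ at most in their first columns.
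An orbit built from the half-maps is {\em admissible} if each half-map is applied only on
its own closed side of $s=0$, and {\em virtual} otherwise.

All statements, including those of uniqueness, are local to the origin.
We usually suppress the parameters.
Primes denote derivatives in the phase variable, $f^n$ is an iterate,
and $o(1)$ is a quantity that tends to zero as $(x;\mu,\eta)\to(0;0,0)$.

If $I-A_i(0,0)$ is nonsingular, the implicit function theorem gives a unique fixed point
$x^{*(i)}(\mu,\eta)$ of $f^{(i)}$. It is $C^k$ and vanishes on $\mu=0$,
where $\partial_\mu x^{*(i)}=(I-A_i)^{-1}b$.
Let $\varrho^{\sf T}=\eT{\rm adj}(I-A_i)$, a row that does not involve the first column
of $A_i$ and so does not depend on $i$.
The first component of $x^{*(i)}$ is then
\begin{equation}
s^{*(i)}=\mu\left(\frac{\varrho^{\sf T}b}{\det(I-A_i)}\bigg|_{(0,0)}+O(|\mu|+|\eta|)\right).
\label{eq:sstar}
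\end{equation}

Now suppose that $I-A_L$ and $I-A_LA_R$ are nonsingular at $(0,0)$.
The implicit function theorem, applied to $f^{(L)}\circ f^{(R)}$, gives unique $C^k$ functions
$X(\mu,\eta)$ and $Y(\mu,\eta)$ with
\begin{equation}
Y=f^{(R)}(X),\qquad X=f^{(L)}(Y).
\label{eq:mixed}
\end{equation}
We call $(X,Y)$ the {\em mixed cycle}. It is admissible when $\eT Y\le0\le\eT X$.
On $\mu=0$ it collapses to the fixed point at the origin, so
\[
\eT X=\mu S_X(\mu,\eta),\qquad \eT Y=\mu S_Y(\mu,\eta),
\]
where $S_X$ and $S_Y$ are $C^{k-1}$.
The points $X$ and $x^{*(L)}$ are fixed by $f^{(L)}\circ f^{(R)}$ and $f^{(L)}\circ f^{(L)}$,
respectively. Differentiating these relations in $\mu$ at $\mu=0$ gives
\[
(I-A_LA_R)\,\partial_\mu X=(I+A_L)b=(I-A_L^2)\,\partial_\mu x^{*(L)}.
\]
The matrices $I-A_LA_R$ and $I-A_L^2$ differ at most in their first columns.
Cramer's rule, in the form $\det(M)\,\eT w=\det[Mw,Me_2,\ldots,Me_N]$
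valid for every square matrix $M$, therefore gives
\begin{equation}
S_X(0,\eta)=\frac{\det(I-A_L)\det(I+A_L)}{\det(I-A_LA_R)}\,\partial_\mu s^{*(L)}\bigg|_{\mu=0}.
\label{eq:cramer}
\end{equation}

The codimension-two point of interest is where $\det(I+A_L(0,0))=0$.
There (\ref{eq:cramer}) vanishes, and the mixed cycle is governed by the constant
\begin{equation}
\kappa=\frac{\det(I-A_L)\,\partial_\eta\det(I+A_L)}{\det(I-A_LA_R)}\bigg|_{(0,0)}.
\label{eq:kappa}
\end{equation}

\section{The unfolding in one dimension}
\label{sec:one}

For $N=1$ we write
\begin{equation}
\begin{split}
f^{(L)}(x)&=\mu b+a_Lx+px^2+qx^3+o(x^3),\\
f^{(R)}(x)&=\mu b+a_Rx+O(x^2),
\end{split}
\label{eq:one}
\end{equation}
with coefficients depending on $(\mu,\eta)$, and put
\[
a=a_R(0,0),\qquad c_0=p(0,0)^2+q(0,0).
\]

\begin{theorem}[Simpson and Meiss \cite{SiMe09}]
\label{th:one}
Let $N=1$ and $k\ge3$, and assume
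\begin{enumerate}[label=\roman*),nosep]
\item $a_L(0,0)=-1$,
\item $b(0,0)=1$,
\item $\partial_\eta a_L(0,0)=1$.
\end{enumerate}
For each small $r>0$ there is $\delta\in(0,r)$ such that the following holds in
$\mathcal{N}=\{|x|<r,\ |\mu|,|\eta|<\delta\}$.
The left half-map has exactly one fixed point, a $C^k$ function
$x^{*(L)}=\frac12\mu+O(\mu^2+\eta^2)$.
There are unique $C^{k-1}$ functions $h_1$ and $h_2$ with properties (1) and (2) below.
They satisfy
\begin{align}
h_1(\mu)&=-(\partial_\mu a_L+p)\big|_{(0,0)}\,\mu+O(\mu^2),\label{eq:h1}\\
h_2(\mu)&=h_1(\mu)-\tfrac14c_0\mu^2+o(\mu^2),\label{eq:h2}
\end{align}
and have properties (3)--(5).
\begin{enumerate}[label=\arabic*)]
\item
On $\eta=h_1(\mu)$ the multiplier of $x^{*(L)}$ is $-1$.
If $c_0\ne0$ this is a curve of period-doubling bifurcations, admissible for $\mu<0$.
\item
On $\eta=h_2(\mu)$, $\mu\ne0$, the origin lies on a two-cycle of $f^{(L)}$,
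admissible for $\mu<0$.
\item
If $a\ne\pm1$ and $c_0\ne0$, the table below lists all fixed points and two-cycles of $f$.
Each row is a single orbit, and ``stable'' means that its multiplier,
computed from the half-maps concerned, lies in $(-1,1)$.
\begin{center}\upshape
\begin{tabular}{l|l|l}
orbit & present exactly when & stable exactly when\\ \hline
$x^{*(L)}$ & $\mu\le0$ & $\eta>h_1$\\
$x^{*(R)}$ & $(1-a)\mu\ge0$ & $|a|<1$\\
two-cycle of $f^{(L)}$ & $\mu<0$, $\ c_0h_2\le c_0\eta<c_0h_1$ & $c_0>0$\\
mixed two-cycle & $\mu<0$, $\ (1+a)(\eta-h_2)\le0$ & $|a|<1$
\end{tabular}
\end{center}
\item
Each of the conditions $a<1$, $\mu\ge0$ and $\eta\ge h_2(\mu)$
excludes all cycles of period $n\ge3$.
\item
If $a>1$, $\mu<0$ and $\eta<h_2(\mu)$, then $f$ is chaotic in the following sense.
There is a compact interval $T$, with $T\cup f(T)\subset(-r,r)$ and
$f^2(T)\subset{\rm int}(T)$, on which an iterate of $f^2$ is piecewise expanding.
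In fact, for each $n\ge1$ and all but finitely many $x\in T$,
\begin{equation}
|(f^{2n})'(x)|\ge a^{\frac{n}{4a+4}-1}.
\label{eq:expand}
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:one}.
In \cite{SiMe09} part (3) is presented as six diagrams,
one for each sign of $c_0$ and each of the ranges $a<-1$, $|a|<1$ and $a>1$.
The neighborhood there is a cube.
Ours contains the cube of half-width $\delta$, and is wider in $x$ so that it holds every orbit
listed, such as $x^{*(R)}\approx\mu/(1-a)$.

Piecewise expansion on a trapping interval is the property by which \cite{SiMe09},
referring to \cite{LiYo78}, establishes chaos.
The explicit rate (\ref{eq:expand}) is a by-product of our proof.
It forces the number of monotone pieces of $f^{2n}|_T$ to grow exponentially,
so the topological entropy is positive \cite{MiSz80}.

\section{Higher dimensions}
\label{sec:high}

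The main theorem is as follows.

\begin{theorem}[Simpson and Meiss \cite{SiMe09}]
\label{th:main}
Let $N\ge2$ and $k\ge4$ in (\ref{eq:map})--(\ref{eq:half}).
Let $\lambda(\mu,\eta)$ be a branch of real eigenvalues of $A_L(\mu,\eta)$,
with eigenvectors $v(\mu,\eta)$, and assume that at $(\mu,\eta)=(0,0)$
\begin{enumerate}[label=\roman*),nosep]
\item $\lambda=-1$ is algebraically simple and is the only eigenvalue of $A_L$ of modulus one,
\item $\varrho^{\sf T}b\ne0$,
\item $\partial_\eta\lambda=1$,
\item $\eT v\ne0$, normalized to $\eT v=1$,
\item $\det(I-A_LA_R)\ne0$.
\end{enumerate}
Put $\hat\mu=\frac{2\varrho^{\sf T}b}{\det(I-A_L)}\big|_{(0,0)}\,\mu$. Then the following hold.
\begin{enumerate}[label=\arabic*)]
\item
In $(x;\mu,\eta)$-space the left half-map has a three-dimensional $C^{k-1}$ center manifold $W^c$
through the origin, transverse there to the switching manifold.
In the coordinates $(s;\hat\mu,\eta)$ the restriction $f^{(L)}|_{W^c}$ has the form of the
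left half-map in (\ref{eq:one}) and satisfies (i)--(iii) of Theorem \ref{th:one}.
\item
Let $c_0$, $h_1$ and $h_2$ be those of this restriction.
The curves $\eta=h_1(\hat\mu)$ and $\eta=h_2(\hat\mu)$ are $C^{k-2}$ and meet tangentially at the origin.
If $c_0\ne0$, the unique fixed point of $f^{(L)}$ has a period-doubling bifurcation on the first curve,
admissible for $\hat\mu<0$, and the doubled orbit meets the switching manifold on the second.
\item
The mixed cycle exists and is unique for all small $\mu$ and $\eta$, and $\kappa\ne0$.
For $\hat\mu=0$ it reduces to the fixed point at the origin.
Otherwise it is a two-cycle, admissible if and only if
\begin{equation}
\hat\mu<0\quad\text{and}\quad\sgn(\kappa)\,\eta\le\sgn(\kappa)\,h_2(\hat\mu).
\label{eq:side}
\end{equation}
\end{enumerate}
\end{theorem}

The proof, in Appendix \ref{app:main}, uses only Steps 1--3 of Appendix \ref{app:one}.

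The last inequality is printed in \cite{SiMe09} as $\eta\le\sgn(\kappa)\,h_2(\hat\mu)$.
This agrees with (\ref{eq:side}) when $\kappa>0$.
When $\kappa<0$ the factor on the left is needed,
as the last formula in the proof in \cite{SiMe09} also indicates.
For an example, take
\[
f^{(L)}(s,y)=\big(\mu+(\eta-1)s+s^3,\ \tfrac12y\big),\qquad
f^{(R)}(s,y)=\big(\mu-2s,\ \tfrac12y\big).
\]
All the hypotheses hold, with $\hat\mu=\mu$, $c_0=1$, $h_2=-\mu^2$ and $\kappa=-2$.
Write $\sigma=\eT Y$. Eliminating $\mu$ from (\ref{eq:mixed}) gives
$\eT X=-\sigma(\eta+\sigma^2)$, and $\sigma\ne0$ unless $\mu=0$.
For fixed small $\eta<0$ and $\mu\to0^-$, both points therefore lie strictly on the same side of $s=0$.
The cycle is virtual, although the printed inequality $\eta\le\mu^2$ holds.

\section{Conclusions}
\label{sec:conc}

The two tangent bifurcation curves are two values of one function,
taken at a critical point and at a point a distance of about $|\mu|/2$ away.
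This explains why their separation is $-c_0(\mu/2)^2$ to leading order,
and why all other Taylor coefficients cancel when the curves are computed separately.
Cramer's rule then decides on which side the mixed cycle is admissible.
In one dimension a longer cycle requires a chord of the second iterate with slope at most $-1$,
which accounts for the threshold $a=1$.
Like \cite{SiMe09}, we make no claim about longer cycles or chaos when $N\ge2$.

\appendix

\section{Proof of Theorem \ref{th:one}}
\label{app:one}

Steps 1 and 2 concern the left half-map alone.
Step 3 treats the mixed cycle, and Steps 4 and 5 give parts (4) and (5).
We choose $r$ small first, and then $\delta$.
Write $g=f^{(L)}$ and $z=x^{*(L)}$.
By \S\ref{sec:setup}, $z$ is unique and $C^k$, and
$z=\mu\big(\frac12+O(|\mu|+|\eta|)\big)$ has the sign of $\mu$.

\step{1}{Obtain $h_1$ and $h_2$ from one function.}
Let $D$ be one plus the slope of the chord of $g$ between $x$ and $g(x)$:
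\[
D(x)=1+\int_0^1g'\big(x+t(g(x)-x)\big)\,dt.
\]
This is a $C^{k-1}$ function of $(x;\mu,\eta)$, and
\begin{equation}
g^2(x)-x=(g(x)-x)\,D(x).
\label{eq:factor}
\end{equation}
Evaluating the integral and its derivative at the fixed point gives
\begin{equation}
D(z)=1+g'(z),\qquad D'(z)=\tfrac12g''(z)\,D(z).
\label{eq:atz}
\end{equation}
At $(0;0,0)$ we thus have $D=D'=0$, and differentiation under the integral gives
$\partial_\eta D=1$ and $\partial_\mu D=\partial_\mu a_L+p$.
Also $D''=2c_0$ there, by (\ref{eq:factor}), because for $\mu=\eta=0$
\[
g(x)-x=-2x+o(x),\qquad g^2(x)-x=-2(p^2+q)x^3+o(x^3).
\]
By the implicit function theorem there is a $C^{k-1}$ function $E(x,\mu)$ such that
\begin{equation}
\sgn D(x)=\sgn\big(\eta-E(x,\mu)\big).
\label{eq:E}
\end{equation}
At the origin, $E=E'=0$, $E''=-2c_0$ and $\partial_\mu E=-(\partial_\mu a_L+p)$.

Define $h_2(\mu)=E(0,\mu)$. Since $g(0)=\mu b$, equations (\ref{eq:factor}) and (\ref{eq:E}) give
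\begin{equation}
g^2(0)=\mu b\,D(0),\qquad \sgn g^2(0)=\sgn\big(\mu(\eta-h_2(\mu))\big).
\label{eq:g20}
\end{equation}
So for $\mu\ne0$ the origin has period two exactly when $\eta=h_2(\mu)$,
and its orbit is $\{0,\mu b\}$. This is part (2).

The $C^{k-1}$ function $1+g'(z)$ of the parameters equals $1+a_L(0,\eta)$ on $\mu=0$.
By (i), (iii) and the implicit function theorem, it has the sign of $\eta-h_1(\mu)$
for a unique $C^{k-1}$ function $h_1$.
Let $\xi=z(\mu,h_1(\mu))=\frac12\mu+O(\mu^2)$.
By (\ref{eq:atz}), both $D$ and $D'$ vanish at $(\xi;\mu,h_1(\mu))$.
Hence $E(\xi,\mu)=h_1(\mu)$ and $E'(\xi,\mu)=0$, and Taylor's theorem gives
\begin{equation}
E(x,\mu)=h_1(\mu)-(c_0+o(1))(x-\xi)^2.
\label{eq:parabola}
\end{equation}
Setting $x=0$ yields (\ref{eq:h2}), and then (\ref{eq:h1}) follows from the value of $\partial_\mu E$.

\step{2}{Read off the two-cycles of $g$ when $c_0\ne0$.}
On $[-r,r]$ the function $c_0E(\cdot,\mu)$ is strictly concave, with maximum $c_0h_1$ at $\xi$,
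and for small $\delta$ its values at $\pm r$ are less than $c_0\eta$.
By (\ref{eq:factor}), the points of period two are the roots of $E(x,\mu)=\eta$ other than $z$.
There are none if $c_0\eta\ge c_0h_1$.
If $c_0\eta<c_0h_1$ there are exactly two roots, $x_-<\xi<x_+$,
and neither is $z$ because $D(z)\ne0$. By (\ref{eq:parabola}),
\[
x_\pm=\xi\pm(1+o(1))\sqrt{(h_1-\eta)/c_0}.
\]
For small $\delta$ their images also lie in $(-r,r)$ and have period two, so $g$ exchanges $x_-$ and $x_+$.

Differentiating (\ref{eq:factor}) shows that this cycle has multiplier $1+(x_+-x_-)D'(x_-)$,
which is close to $1$.
At $x_-$ the derivative $D'=-E'\,\partial_\eta D$ has the sign of $-c_0$,
so the cycle is stable exactly when $c_0>0$.
Thus, as $\eta$ crosses $h_1$, the multiplier of $z$ crosses $-1$ with nonzero speed
and a unique two-cycle branches from $z$.
This is a period-doubling bifurcation, and it is nondegenerate since the usual coefficient
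$\frac14g''(z)^2+\frac16g'''(z)$ is $c_0+o(1)$. Part (1) follows.

The cycle is admissible when $x_+\le0$.
Since $c_0E$ decreases to the right of $\xi$, this means $\xi<0$ and $c_0E(0,\mu)\le c_0\eta$,
that is, $\mu<0$ and $c_0h_2\le c_0\eta$.
We now have the first and third rows of the table.

\step{3}{Locate the mixed cycle.}
The argument works in any dimension. It uses the setting of (\ref{eq:cramer}) and two facts:
\begin{enumerate}[label=(\alph*),nosep]
\item
at $(0,0)$ we have $\det(I+A_L)=0$, $\partial_\mu s^{*(L)}=\frac12$ and $\kappa\ne0$;
\item
on $\eta=h_2(\mu)$, $\mu\ne0$, the map $f^{(L)}$ has a two-cycle that tends to the origin with $\mu$
and whose points have $s=0$ and $s=(1+o(1))\mu$.
\end{enumerate}
The half-maps agree on $s=0$, so the cycle in (b) solves (\ref{eq:mixed}) and by uniqueness is $(X,Y)$.
Hence $S_X(\mu,h_2(\mu))=0$ and $S_Y(0,0)=1$.
By (a) and (\ref{eq:cramer}), $\partial_\eta S_X(0,0)=\kappa/2$.
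The mean value theorem in $\eta$ now gives
\begin{equation}
\eT X=\big(\tfrac12\kappa+o(1)\big)\,\mu\,\big(\eta-h_2(\mu)\big),\qquad
\eT Y=(1+o(1))\,\mu.
\label{eq:XY}
\end{equation}
For $\mu\ne0$ we conclude that $X\ne Y$, and that the cycle is admissible exactly when
$\mu<0$ and $\kappa(\eta-h_2(\mu))\le0$.

When $N=1$ and $a\ne\pm1$, fact (a) holds with $\kappa=2/(1+a)$, and (b) was shown in Step 1.
The multiplier of the mixed cycle is $-a+o(1)$, which gives the fourth row.
The second row holds because $x^{*(R)}=\mu\big(\frac1{1-a}+o(1)\big)$ has multiplier $a+o(1)$.
Finally $f^{(R)}$ has no two-cycle, since its chords have slopes near $a\ne-1$.
This completes part (3).

\step{4}{Exclude periods $n\ge3$.}
Let $P\subset(-r,r)$ be a cycle of period $n\ge3$.
Then $f^2$ permutes $P$ without fixed points,
so it moves the least point to the right and the greatest to the left.
Hence there are adjacent points $x<y$ of $P$ with $f^2(x)\ge y$ and $f^2(y)\le x$. For these,
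\begin{equation}
\frac{f^2(y)-f^2(x)}{f(y)-f(x)}\cdot\frac{f(y)-f(x)}{y-x}\le-1.
\label{eq:chords}
\end{equation}
Each factor is an average of $f'$, so it lies within $o(1)$ of the segment with endpoints $-1$ and $a$.
The product is therefore at least $\min\{1,-a,a^2\}-o(1)$.
If $a<1$ this contradicts (\ref{eq:chords}).

If $a\ge1$, then $f$ decreases to the left of $0$ and increases to the right, so $P\subset[f(0),r)$.
When $\mu\ge0$ this puts $P$ in $[0,r)$.
When $\mu<0$ and $\eta\ge h_2(\mu)$, we have $f^2(0)\le0$ by (\ref{eq:g20}).
Then, as observed in \cite{SiMe09}, $f$ maps $[f(0),0]$ into itself,
so this interval contains all of $P$ or none of it.
In each case $P$ lies on one side of $0$.
The two factors in (\ref{eq:chords}) then have the same sign, again a contradiction.

\step{5}{Prove expansion when $a>1$, $\mu<0$ and $\eta<h_2(\mu)$.}
By (\ref{eq:g20}), $\rho=f^2(0)$ is positive and $\rho/\mu=o(1)$.
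On $T=[-2a\rho,2\rho]$ we therefore have $f=(1+o(1))\mu<0$, and so $f^2=g\circ f$.
The rescaled map $G(u)=f^2(\rho u)/\rho$ on $[-2a,2]$ has $G(0)=1$,
slope $1+o(1)$ for $u<0$, and slope $-a+o(1)$ for $u>0$.
As $(\mu,\eta)\to(0,0)$ it converges uniformly, together with the derivative of each branch, to
\[
G_0(u)=\min\{1+u,\ 1-au\}.
\]
The image of $G_0$ is $[1-2a,1]\subset(-2a,2)$, so $f^2(T)\subset{\rm int}(T)$ for small $\delta$.

We measure expansion in the metric $e^{\varepsilon u}|du|$, where $\varepsilon=\frac{\ln a}{2a+2}$.
The quantity $\ln|G_0'(u)|+\varepsilon(G_0(u)-u)$ equals $\varepsilon$ for $u<0$,
and is at least $\ln a-(2a+1)\varepsilon=\varepsilon$ for $0<u\le2$.
So for small $\delta$
\[
\ln|G'(u)|+\varepsilon\big(G(u)-u\big)\ge\tfrac12\varepsilon,\qquad u\ne0.
\]
Both branches of $G$ are injective, so only finitely many points reach $0$ in fewer than $n$ steps.
For any other point, summing along the orbit gives
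\[
\ln|(G^n)'(u)|\ge\tfrac12n\varepsilon-\varepsilon\big(G^n(u)-u\big)\ge\tfrac12n\varepsilon-\ln a.
\]
This is (\ref{eq:expand}), and $f^{2n}$ is piecewise expanding on $T$ once $n>4a+4$.
\qed

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

We construct $W^c$, check the hypotheses on the reduced map, and apply Steps 1--3 of Appendix \ref{app:one}.
The center manifold theorem is used in the following standard form,
see \cite{GuHo83} and, for maps that need not be invertible, \cite{Ja03}.
\begin{quote}
Let $\Phi$ be a $C^k$ map, $2\le k<\infty$, defined near a fixed point $0\in\mathbb{R}^m$.
Let $V^c$ be the sum of the generalized eigenspaces of its derivative at $0$ for eigenvalues of modulus one.
There are a $C^{k-1}$ manifold $W^c$, with tangent space $V^c$ at $0$, and a neighborhood $U$ of $0$,
such that $\Phi(W^c\cap U)\subset W^c$ and every periodic orbit contained in $U$ lies in $W^c$.
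\end{quote}
By (i) and \S\ref{sec:setup}, $f^{(L)}$ has a unique fixed point $x^*=x^{*(L)}$, with first component $s^*$.
By (ii) we may take $\hat\mu$ as the parameter in place of $\mu$, and we drop the hat.
This leaves $\kappa$ unchanged, and (\ref{eq:sstar}) gives $\partial_\mu s^*(0,0)=\frac12$.

\step{1}{Write $W^c$ as a graph over $(s;\mu,\eta)$.}
Apply the theorem to $\Phi(x,\mu,\eta)=(f^{(L)}(x;\mu,\eta),\mu,\eta)$.
Its derivative at the origin is block triangular.
By (i), the eigenvalues of modulus one are $-1$, $1$, $1$,
with eigenvectors $(v,0,0)$, $(\partial_\mu x^*,1,0)$ and $(0,0,1)$.
By (iv), the projection $(x,\mu,\eta)\mapsto(s,\mu,\eta)$ takes these to a basis of $\mathbb{R}^3$.
So $W^c$ is transverse to $s=0$ and is locally a $C^{k-1}$ graph $x=H(s;\mu,\eta)$,
with $\eT H=s$ and $H'(0;0,0)=v(0,0)$.
The reduced map $g=\eT f^{(L)}\circ H$ is $C^{k-1}$, and invariance of $W^c$ reads
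\begin{equation}
f^{(L)}\circ H=H\circ g.
\label{eq:conj}
\end{equation}
Since $W^c$ contains all small periodic orbits, $H$ is a bijection from the small fixed points and
two-cycles of $g$ to those of $f^{(L)}$.
It preserves $s$, and hence admissibility.

\step{2}{Check that $g$ satisfies (i)--(iii) of Theorem \ref{th:one}.}
By Step 1, $H(s^*)=x^*$ and $g(s^*)=s^*$.
In particular $g(0)=0$ on $\mu=0$.
As $k-1\ge3$, the map $g$ has the form of the left half-map in (\ref{eq:one}).
Differentiating (\ref{eq:conj}) at $s^*$ shows that $g'(s^*)$ is a multiplier of $x^*$,
with eigenvector $H'(s^*)\ne0$.
Thus $g'(0;0,\eta)$ is an eigenvalue of $A_L(0,\eta)$.
It is continuous in $\eta$, and equals $-1$ at $\eta=0$, where the eigenvector is $v$.
Since $-1$ is simple, $g'(0;0,\eta)=\lambda(0,\eta)$, which gives conditions (i) and (iii).
Differentiating $g(s^*)=s^*$ in $\mu$ at the origin gives $\partial_\mu g-\frac12=\frac12$,
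which is condition (ii). This proves part (1).

\step{3}{Transfer the conclusions to $f$.}
Apply Steps 1 and 2 of Appendix \ref{app:one} to $g$, with $k-1$ in place of $k$.
They give $C^{k-2}$ curves $h_1$ and $h_2$, tangent at the origin by (\ref{eq:h2}).
For $c_0\ne0$ they also give a period-doubling bifurcation on $h_1$, admissible for $\mu<0$,
whose two-cycle contains $s=0$ exactly on $h_2$.
Mapping these orbits by $H$ proves part (2).

By (v) and \S\ref{sec:setup}, the mixed cycle exists, is unique, and reduces to the origin on $\mu=0$.
Now $\det(I+A_L)=(1+\lambda)\prod_j(1+\lambda_j)$, where the $\lambda_j$ are the other eigenvalues of $A_L$.
The product over $j$ is continuous, and is nonzero at the origin by (i).
So $\partial_\eta\det(I+A_L)\ne0$ there by (iii), and $\kappa\ne0$.
This verifies (a) in Step 3 of Appendix \ref{app:one},
and the cycle $\{H(0),H(g(0))\}$ on $\eta=h_2(\mu)$ verifies (b).
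Hence (\ref{eq:XY}) holds, and part (3) follows.
\qed

\begin{thebibliography}{99}

\bibitem{DiBu08}
M.~di Bernardo, C.J.~Budd, A.R.~Champneys and P.~Kowalczyk.
{\em Piecewise-smooth Dynamical Systems: Theory and Applications.} Springer, 2008.

\bibitem{CoDe10}
A.~Colombo and F.~Dercole.
Discontinuity induced bifurcations of non-hyperbolic cycles in nonsmooth systems.
{\em SIAM J. Appl. Dyn. Syst.}, 9:62--83, 2010. arXiv:0905.3361.

\bibitem{SiMe12}
D.J.W.~Simpson and J.D.~Meiss.
Aspects of bifurcation theory for piecewise-smooth, continuous systems.
{\em Physica D}, 241:1861--1868, 2012. arXiv:1006.4123.

\bibitem{SiMe09}
D.J.W.~Simpson and J.D.~Meiss.
Simultaneous border-collision and period-doubling bifurcations.
{\em Chaos}, 19:033146, 2009. Statements are cited from arXiv:0905.3730.

\bibitem{De89}
R.L.~Devaney.
{\em An Introduction to Chaotic Dynamical Systems.} Addison-Wesley, 2nd edition, 1989.

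\bibitem{DiFe99}
M.~di Bernardo, M.I.~Feigin, S.J.~Hogan and M.E.~Homer.
Local analysis of $C$-bifurcations in $n$-dimensional piecewise-smooth dynamical systems.
{\em Chaos Solitons Fractals}, 10:1881--1908, 1999.

\bibitem{Si14}
D.J.W.~Simpson.
On the relative coexistence of fixed points and period-two solutions near border-collision bifurcations.
{\em Appl. Math. Lett.}, 38:162--167, 2014. arXiv:1405.7083.

\bibitem{BlGu80}
L.~Block, J.~Guckenheimer, M.~Misiurewicz and L.-S.~Young.
Periodic points and topological entropy of one-dimensional maps.
In {\em Global Theory of Dynamical Systems}, Lecture Notes in Math. 819, pages 18--34. Springer, 1980.

\bibitem{NuYo95}
H.E.~Nusse and J.A.~Yorke.
Border-collision bifurcations for piecewise smooth one-dimensional maps.
{\em Int. J. Bifurcation Chaos}, 5:189--207, 1995.

\bibitem{LiYo78}
T.-Y.~Li and J.A.~Yorke.
Ergodic transformations from an interval into itself.
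{\em Trans. Amer. Math. Soc.}, 235:183--192, 1978.

\bibitem{MiSz80}
M.~Misiurewicz and W.~Szlenk.
Entropy of piecewise monotone mappings.
{\em Studia Math.}, 67:45--63, 1980.

\bibitem{GuHo83}
J.~Guckenheimer and P.~Holmes.
{\em Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields.} Springer, 1983.

\bibitem{Ja03}
G.~James.
Centre manifold reduction for quasilinear discrete systems.
{\em J. Nonlinear Sci.}, 13:27--63, 2003.

\end{thebibliography}

\end{document}
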